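\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\len}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Punctual Hilbert schemes for surface singularities\\ and Cohen--Macaulay representation type}
\author{Claude}
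\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a normal complex surface singularity of any embedding dimension, we show that the Cohen--Macaulay representation type of a general hyperplane section governs the dimension of the punctual Hilbert schemes. If the section is of finite or tame type, the subschemes of length $n$ supported at the singularity form a family of dimension at most $2n$, for every $n$. The growth rate is less than $2$ precisely in finite type, it equals $2$ in tame type, and in wild type it exceeds $2$ after a cyclic base change. We deduce a characterisation of wild curve singularities by Hilbert schemes, and we show that the Kleinian singularities are the only ones with semismall Hilbert--Chow morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal quasi-projective surface over $\CC$. The reduced subschemes of length $n$ are dense in a component of $\Hilb^{[n]}(X)$ of dimension $2n$. Whether there is a larger component depends on the punctual Hilbert schemes $\Hilb^{[n]}(X,p)$, which parametrise subschemes supported at a single point $p$. We write
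\[
h(n):=\dim\Hilb^{[n]}(X,p),\qquad \rho(X,p):=\limsup_{n\to\infty}\frac{h(n)}{n}.
\]
If $h(n)\le 2n$ for all $n$ at every singular point, then $\dim\Hilb^{[n]}(X)=2n$ for all $n$. If $\rho(X,p)>2$ at some point, then $\Hilb^{[n]}(X)$ has excess dimension, and is reducible, for all large $n$.

For smooth $X$, Fogarty~\cite{Fog} showed that $\Hilb^{[n]}(X)$ is smooth and irreducible, and Brian\c{c}on~\cite{Bri} that $h(n)=n-1$. Zheng~\cite{Zheng} extended irreducibility to Kleinian singularities. Craw, Gammelgaard, Gyenge and Szendr\H{o}i~\cite{CGGS} identified the reduced Hilbert schemes of these singularities with Nakajima quiver varieties, and Craw and Yamagishi~\cite{CY} proved normality of the reduced Hilbert schemes of all surfaces with canonical singularities. In the other direction, Mir\'o-Roig and Pons-Llopis~\cite{MP} found reducible Hilbert schemes for cones of degree at least five, as did Graffeo and Lella~\cite{GL} for hypersurface singularities of multiplicity at least five. The latter authors single out multiplicities two, three and four as the open range for the irreducibility problem.

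This paper concerns the dimension in that range, with no restriction on the embedding dimension. The dividing line turns out to come from representation theory. By Drozd and Greuel~\cite{DG}, a reduced curve singularity is of \emph{finite}, \emph{tame} or \emph{wild} type, according to whether its indecomposable torsion-free modules are finite in number, need one-parameter families, or need families of unbounded dimension. Our main result finds the same trichotomy in the Hilbert schemes of a surface through the curve.

\begin{thm}\label{thm:main}
Let $(X,p)$ be a normal surface singularity, and let $C=(t=0)$ be a general hyperplane section through $p$.
\begin{enumerate}
\item[(i)] If $C$ is of finite type, then $h(n)\le 2n$ for all $n$, and $\rho(X,p)<2$.
\item[(ii)] If $C$ is tame, then $h(n)\le 2n$ for all $n$, and $\rho(X,p)=2$.
\item[(iii)] If $C$ is wild, then $\rho(X,p)\ge2$. Moreover, the cyclic cover $X_q$ defined by $\tau^q=t$, which still has $C$ as a hyperplane section, satisfies $\rho(X_q,p)\ge 247/120>2$ for all large $q$.
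\end{enumerate}
\end{thm}

The bound $2n$ needs neither normality of the surface nor generality of the section, and in this form it characterises the curves that are not wild.

\begin{thm}\label{thm:curves}
For a reduced curve singularity $C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C$ is of finite or tame type;
\item[(ii)] every surface germ containing $C$ as a Cartier divisor satisfies $h(n)\le 2n$ for all $n$;
\item[(iii)] the germ $C\times\CC$ satisfies $h(n)\le 2n$ for all $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:global}
Let $X$ be a normal quasi-projective surface.
\begin{enumerate}
\item[(i)] If every singular point has a reduced hyperplane section that is not wild, then $\dim\Hilb^{[n]}(X)=2n$ for all $n$.
\item[(ii)] The morphism $\Hilb^{[n]}(X)\to\Sym^n(X)$ is semismall for all $n$ if and only if all singularities of $X$ are Kleinian. Every other normal surface singularity has $\rho\ge7/6$.
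\end{enumerate}
\end{cor}

Part (i) covers all double points, all rational triple points, and all points of multiplicity three or four whose tangent cone contains no plane with multiplicity three or more.

The bound $2n$ comes from a single Kleinian computation. As in \cite{CGGS}, we pass from quiver varieties to modules on a Kleinian singularity by taking invariants. Degeneration and an averaging lemma then carry the resulting estimate to every curve that is not wild. The lower bounds use weighted versions of Iarrobino's families of ideals~\cite{Iar}; compare the two-step ideals in \cite{GL}. The strict inequality in finite type follows from a bound on $\rho$ by a log canonical threshold, Theorem~\ref{thm:lct}, which uses Musta\c{t}\u{a}'s theorem on jet schemes~\cite{Mus}. Both that bound and the averaging lemma count matrices together with a quotient of their cokernel, a geometric form of the random matrix computations of Cohen--Lenstra theory~\cite{FW}. The list of cases for curves that we need is derived in Appendix~\ref{app}.

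\smallskip
\noindent\textbf{Notation.} Local rings are completed local rings of complex schemes of finite type, with maximal ideal $\mm$, and $\ell$ denotes length. We write $\Quot^n(M)$ for the projective scheme of submodules of colength $n$ in a finitely generated module $M$. Set $P:=\CC[[x,y]]$ and $S:=\CC[[x,y,t]]$. A curve $C$ \emph{dominates} $C_0$ if there is a finite birational morphism $C\to C_0$.

\section{Bounding Quot schemes via quiver varieties}

Let $\Gamma\subset\SL(2,\CC)$ be a nontrivial finite subgroup, with irreducible representations $\chi_0,\dots,\chi_r$, where $\chi_0$ is trivial. Let $\mathsf C$ be the affine Cartan matrix of its McKay graph. For dimension vectors $\mathbf v,\mathbf w$, consider the quiver variety $\mathfrak M(\mathbf v,\mathbf w)$ for the stability condition under which the framing generates the representation. If nonempty, it is smooth of dimension $2\mathbf v\cdot\mathbf w-\mathbf v^T\mathsf C\mathbf v$, and the fibre over the origin of its morphism to the affine quotient is Lagrangian \cite[Theorem~5.8]{Nak}.

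\begin{lem}\label{lem:kleinian}
Let $W=\bigoplus_i\chi_i^{\oplus w_i}$, and consider the $\CC[[u,v]]^\Gamma$-module $M=(\CC[[u,v]]\otimes W)^\Gamma$. Then
\[
\dim\Quot^n(M)\le\sup\big\{\mathbf v\cdot\mathbf w-\tfrac12\mathbf v^T\mathsf C\mathbf v\ \big|\ v_0=n\big\}.
\]
\end{lem}

\begin{proof}
Let $Q_{\mathbf v}$ be the scheme of $\Gamma$-equivariant quotients of $\CC[[u,v]]\otimes W$ with dimension vector $\mathbf v$. Such a quotient is a stable nilpotent representation of the framed McKay quiver in which the maps to the framing vanish. So $Q_{\mathbf v}$ injects into the Lagrangian fibre. For $v_0=n$, taking invariants defines a morphism $Q_{\mathbf v}\to\Quot^n(M)$.

These countably many morphisms are jointly surjective. Indeed, if $K\subset M$ has colength $n$, then $\CC[[u,v]]K$ has finite colength because $\Gamma$ acts freely off the origin, and its invariant part is $K$.
\end{proof}

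Call a finitely generated $S$-module $M$ \emph{small} if $\dim\Quot^n(M)\le2n$ for all $n$.

\begin{prop}\label{prop:node}
The module $M_0=S/(xy)\oplus S/(x)\oplus S/(y)$ is small.
\end{prop}

\begin{proof}
Fix $n\geq1$, let $\Gamma$ be cyclic of order $2n$, and take $W=\chi_0\oplus\chi_n$. Put $x=u^{2n}$, $y=v^{2n}$ and $t=uv$. The invariant ring is $R=S/(xy-t^{2n})$, and $M=R\oplus(Ru^n+Rv^n)$. Since $yu^n=t^nv^n$ and $xv^n=t^nu^n$, the monomial bases give $M/t^nM\cong M_0/t^nM_0$. A module of length $n$ is killed by $t^n$, so $\Quot^n(M_0)=\Quot^n(M)$.

The McKay graph is a cycle, which contains two paths from $0$ to $n$ with no common edge. Hence
\[
\mathbf v^T\mathsf C\mathbf v=\sum_{i\in\mathbb Z/2n}(v_i-v_{i+1})^2\ge2|v_n-v_0|.
\]
The bound in Lemma~\ref{lem:kleinian} is therefore at most $v_0+v_n-|v_n-v_0|\le2v_0=2n$.
\end{proof}

\section{Degenerating the curve and averaging}

Smallness passes from one module to another in two ways. First, say that $M$ \emph{degenerates} to $M'$ if there is a presentation matrix, depending algebraically on $u\in\CC$ modulo each power of $\mm$, that presents $M'$ for $u=0$ and presents $M$, up to an automorphism of $S$, for $u\ne0$. The relative Quot scheme is projective over the $u$-line, so $M$ is small if $M'$ is.

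The second way lets us use several small modules at once.

\begin{lem}\label{lem:average}
Let $M_1,\dots,M_k$ be small, and let $M$ be a finitely generated $S$-module such that $\ell(Q\otimes M)\le\max_i\ell(Q\otimes M_i)$ for every $S$-module $Q$ of finite length. Then $M$ is small.
\end{lem}

\begin{proof}
For integers $B,s\ge1$, let $V$ be the space of $s\times(s+2)$ matrices over $S/\mm^B$, and let $M^*$ be the $\CC$-dual of $M/\mm^BM$. Consider
\[
Z=\{(A,\xi)\in V\times(M^*)^s\mid\xi A=0\}.
\]
The entries of $\xi$ generate a submodule of $M^*$ of some length $n$, that is, a point of $\Quot^n(M/\mm^BM)$. The set of pairs giving a fixed point is nonempty if $s\ge n$, and when nonempty it has dimension $sn+\dim V-(s+2)n=\dim V-2n$. Thus $M$ is small if and only if $\dim Z\le\dim V$ for all $B$ and $s$.

On the other hand, the fibre of $Z$ over $A$ is dual to $\coker(A)\otimes M$. So $M$ is small if and only if the locus $\{A\in V\mid\ell(\coker(A)\otimes M)\ge N\}$ has codimension at least $N$, for all $B$, $s$ and $N$. By hypothesis, this locus lies in the union of the corresponding loci for the $M_i$.
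\end{proof}

Call a $P$-module $L$ small if $L[[t]]$ is small. Write $\len L$ for the function $Q\mapsto\ell(Q\otimes_PL)$ on $S$-modules of finite length, and abbreviate $\len{P/(f)}$ to $\len f$. By right exactness of the tensor product, $\len L\le\len{L'}+\len{L''}$ for any exact sequence $L'\to L\to L''\to0$.

\begin{lem}\label{lem:twosmall}
The following $P$-modules are small:
\begin{enumerate}
\item[(i)] $P/(pp')\oplus P/(p)\oplus P/(p')$, where $p,p'$ are independent linear forms;
\item[(ii)] $P/(pp')\oplus P/(p)$, where $p=x-ay^d$ and $p'=x-a'y^d$, with $a\ne a'$ and $d\in\{1,2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Proposition~\ref{prop:node}, and it implies (ii) for $d=1$. For $d=2$ and any $u\ne0$, there are coordinates in which $(p)=(x)$ and $(p')=(ux-y^2)$. The module therefore degenerates to $P/(xy^2)\oplus P/(x)$. This is small by (i) and Lemma~\ref{lem:average}, since $\len{xy^2}+\len x\le\len{xy}+\len y+\len x$.
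\end{proof}

Now let $C$ be a reduced curve singularity. Write $v_i$ for the valuations of its branches, $e_i$ for their multiplicities, and $e=\sum e_i$. Choose $y\in\OO_C$ with $v_i(y)=e_i$ for all $i$. Then $\OO_C=\CC[[y]]\oplus T$ is free of rank $e$ over $\CC[[y]]$, where $T\subset\mm$ consists of the elements of trace zero. Let $x$ be a general $\CC$-linear combination of a basis of $T$, so that $v_i(x)=\min v_i(T)$ for all $i$. The characteristic polynomial of $x$ defines a plane curve $C_0$ dominated by $C$. Let $a_1,\dots,a_e$ be the values of $x/y$ at the closed points of the normalisation, the $i$-th branch being counted $e_i$ times.

\begin{prop}\label{prop:cases}
The curve $C$ falls into exactly one of the following cases. It is of finite type in the cases \textup{(F)}, tame in the cases \textup{(T)}, and wild in the cases \textup{(W)}.
\begin{enumerate}
\item[(F1)] $e\le2$.
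\item[(F2)] $e=3$, and the $a_j$ are not all equal.
\item[(F3)] $e=3$, the curve $C_0$ is of type $E_6$, $E_7$ or $E_8$, and $\ell(\OO_C/\OO_{C_0})\le1$.
\item[(T1)] $e=3$, and $v_i(x)\ge2e_i$ for all $i$, with equality for some $i$.
\item[(T2)] $e=4$, and no three of the $a_j$ are equal.
\item[(W1)] $e=3$, and $v_i(x)>2e_i$ for all $i$.
\item[(W2)] $e=4$, and at least three of the $a_j$ are equal.
\item[(W3)] $e\ge5$.
\end{enumerate}
\end{prop}

We derive this from the known classification in Appendix~\ref{app}.

\begin{thm}\label{thm:exact}
If a surface germ contains a reduced curve $C$ of finite or tame type as a Cartier divisor, then $h(n)\le2n$ for all $n$.
\end{thm}

\begin{proof}
Let $R$ be the local ring of the germ, with $R/(t)=\OO_C$. Lifting $x$ and $y$ makes $R$ a finite $S$-module, and its ideals are submodules. Replacing $t$ by $ut$ in a presentation degenerates $R$ to $\OO_C[[t]]$. It therefore suffices to show that the $P$-module $\OO_C$ is small.

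Suppose first that we are not in case (F3). Filter $\OO_C$ by the ideals $\{z\mid v_i(z)\ge ke_i\text{ for all }i\}$ for $k\geq0$. The associated graded ring $G$ is free of rank $e$ over $\CC[y]$. Put $d=2$ in case (T1) and $d=1$ otherwise, and let $x$ act on $G$ through its class in degree $d$. Note that $G_k=\CC y^k$ for $k<d$. By rescaling a basis of $\OO_C$ that lifts a homogeneous basis of $G$, we see that $\OO_C$ degenerates to the completion of $G$.

The characteristic polynomial of $x$ on $G$ is $p_1\cdots p_e$, where $p_j=x-b_jy^d$ and the $b_j$ are the values of $x/y^d$ on the branches, counted with multiplicity. We claim that
\begin{equation}\label{eq:pair}
\len G\le\len{p_ip_j}+\sum_{k\ne i,j}\len{p_k}\qquad\text{whenever }b_i\ne b_j.
\end{equation}
Choose homomorphisms $G/(y-1)\to\CC$ sending $x$ to $b_i$ and to $b_j$. They define a graded homomorphism $G\to\CC[y]\times\CC[y]$. Its image is the diagonal in degrees below $d$ and everything in the other degrees, so it is $\CC[x,y]/(p_ip_j)$. The kernel is free over $\CC[y]$, and $x$ acts on it with eigenvalues $b_ky^d$ for $k\ne i,j$. A full flag of saturated $x$-stable submodules of the kernel has quotients $\CC[x,y]/(p_k)$, which proves \eqref{eq:pair}.

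In each of the following cases, Lemmas~\ref{lem:average} and~\ref{lem:twosmall} now show that $G$ is small.

\emph{Case} (F1). A flag as above gives $\len G\le2\max_j\len{p_j}$. Moreover $2\len{p_j}\le\len{p_jp'}+\len{p_j}$ for any linear form $p'$ independent of $p_j$.

\emph{Cases} (F2) \emph{and} (T1). The $b_j$ are not all equal; in case (T1) this is because they sum to zero and are not all zero. If $b_1=b_3\ne b_2$, then \eqref{eq:pair} reads $\len G\le\len{p_1p_2}+\len{p_1}$. If the $b_j$ are distinct, adding the three instances of \eqref{eq:pair} and regrouping gives
\[
3\len G\le\big(\len{p_1p_2}+\len{p_1}\big)+\big(\len{p_2p_3}+\len{p_2}\big)+\big(\len{p_3p_1}+\len{p_3}\big).
\]

\emph{Case} (T2). Number the roots so that $b_1\ne b_2$ and $b_3\ne b_4$. Adding two instances of \eqref{eq:pair} gives
\[
2\len G\le\big(\len{p_1p_2}+\len{p_1}+\len{p_2}\big)+\big(\len{p_3p_4}+\len{p_3}+\len{p_4}\big).
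\]

It remains to treat case (F3). Choose coordinates in which the equation $f$ of $C_0$ is $x^3+y^4$, $x^3+xy^3$ or $x^3+y^5$. The monomial $x^2y^2$ has larger weighted degree than $f$, so $x^2y^2+uf$ defines a singularity isomorphic to $C_0$ for all $u\ne0$. If $\OO_C=\OO_{C_0}$, then $\OO_C$ degenerates to $P/(x^2y^2)$, and $\len{x^2y^2}\le\len{xy}+\len x+\len y$.

Otherwise $\OO_C$ is the inverse of the maximal ideal of the Gorenstein ring $\OO_{C_0}$. Writing $f=f_1x+f_2y$, this module has generators $\epsilon,\eta$ and relations $x\eta=-f_2\epsilon$ and $y\eta=f_1\epsilon$. Replacing $(f_1,f_2)$ by $(xy^2+uf_1,uf_2)$ degenerates it to the module $L$ with relations $x\eta=0$ and $y\eta=xy^2\epsilon$. The exact sequence $P/(x)\to L\to P/(xy^2)\to0$ gives $\len L\le\len{xy}+\len x+\len y$. In both cases $\OO_C$ is small.
\end{proof}

\section{Constructing large families of ideals}

Let $R$ be a two-dimensional Cohen--Macaulay local ring, and define $\rho(R)$ as in the introduction. Fix a system of parameters $(t,g)$ and an integer $w\ge1$, and put
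\[
\mathfrak p_k=(t^ig^j\mid i+wj\ge k),\qquad\nu=\ell\big(R/(t,g)\big)/w.
\]
Say that $z\in R$ has \emph{weight at least $a$} if $z^r+c_1z^{r-1}+\dots+c_r=0$ for some $r\geq1$ and $c_i\in\mathfrak p_{ai}$.

\begin{prop}\label{prop:families}
Let $1\le\alpha\le\beta$ be integers. Suppose that $\mm$ is generated by $t$, an element $y$ of weight at least $\alpha$, and elements $z_j$ of weight at least $\beta$. Let $0\le\lambda_1<\dots<\lambda_r\le\beta$ be integers with $\lambda_{i+1}-\lambda_i\le\alpha$, and let $b_1,\dots,b_r$ be positive rational numbers with sum $1$. Then
\[
\rho(R)\ge2\nu\gamma,\qquad\text{where }\ \gamma=\sum_{i<j}\min(\lambda_j-\lambda_i,\alpha)\,b_ib_j.
\]
\end{prop}

\begin{proof}
Give $t,g,y,z_j$ the degrees $1,w,\alpha,\beta$, and let $\mathfrak a_k$ be the ideal generated by the monomials in these elements of degree at least $k$. The integral equations show that we need only those monomials whose factor in $y$ and the $z_j$ has degree at most a constant $k_0$. Hence $\mathfrak a_{k+1}\subset t\mathfrak a_k+(g^m)$ whenever $k\ge mw+k_0$.

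Take $k=mw+k_0$, and let $\Lambda$ be the image of $\mathfrak a_k$ in $R/(g^m)$. This is a free $\CC[[t]]$-module of rank $D=mw\nu$, with $y\Lambda\subset t^\alpha\Lambda$ and $z_j\Lambda\subset t^\beta\Lambda$. As $R$ is free over $\CC[[t,g]]$, the colength of $\Lambda$ is at most
\[
\ell(R/\mathfrak p_k)=\nu k^2/2+O(k)=D^2/(2\nu)+O(D).
\]
Choose $m$ so that all $b_iD$ are integers, and let $\mu_1\le\dots\le\mu_D$ be the sequence in which $\lambda_i$ occurs $b_iD$ times. The $\CC[[t]]$-lattices $L\subset\Lambda$ with elementary divisors $t^{\mu_i}$ form a smooth variety of dimension $\sum_{i<j}(\mu_j-\mu_i)$. Each contains $t^\beta\Lambda$, so it is an ideal as soon as $yL\subset L$.

Locally on this variety, choose a basis $\epsilon_i$ of $\Lambda$ such that the $t^{\mu_i}\epsilon_i$ form a basis of $L$, and let $Y$ be the matrix of $y/t^\alpha$ in this basis. The condition $yL\subset L$ says that $Y_{ji}$ vanishes to order at least $\mu_j-\mu_i-\alpha$. It amounts to $\sum_{i<j}\max(\mu_j-\mu_i-\alpha,0)$ equations.

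These equations have a solution. Indeed, we can build inductively a full flag of saturated submodules $\Lambda_i\subset\Lambda$ with $(y/t^\alpha)\Lambda_i\subset\Lambda_{i+1}$. In a basis adapted to it we have $Y_{ji}=0$ for $j>i+1$, and there is no condition for $j\le i+1$. We obtain a family of ideals of dimension at least $\gamma D^2$ and colength at most $D^2/(2\nu)+O(D)$. Now let $D\to\infty$.
\end{proof}

We use four choices of data, with $\alpha\ge2$ in the last two rows:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
(\alpha,\beta)&(\lambda_i)&(b_i)&\gamma\\\hline
(1,1)&(0,1)&(1,1)/2&1/4\\
(1,2)&(0,1,2)&(1,1,1)/3&1/3\\
(\alpha,\alpha+1)&(0,1,\alpha,\alpha+1)&(2,1,1,2)/6&\alpha/4+1/12\\
(\alpha,2\alpha+1)&(0,1,\alpha,\alpha+1,2\alpha,2\alpha+1)&(3,1,2,2,1,3)/12&\alpha/3+1/24
\end{array}
\end{equation}

\begin{cor}\label{cor:lower}
Let $e$ be the multiplicity of $R$.
\begin{enumerate}
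\item[(i)] We have $\rho(R)\ge e/2$.
\item[(ii)] If $R$ is normal, and is neither regular nor Kleinian, then $\rho(R)\ge7/6$.
\item[(iii)] If $R$ is normal and $\rho(R)<2$, then a general hyperplane section is of finite type.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), let $(t,g)$ be a minimal reduction of $\mm$, put $w=1$, and use the first row of \eqref{eq:table}.

For (ii), we may assume by (i) that $R$ is a double point $z^2=\varphi(y,t)$, where the curve $\varphi=0$ is not simple. Then either $\varphi$ has order at least four, or $\varphi\in(y,t^2)^3$ in suitable coordinates. Take $g=y$. In the first case, $w=1$ and the second row give $\rho\ge4/3$. In the second, $w=\alpha=2$ and the third row give $\rho\ge7/6$.

For (iii), we have $e\le3$ by (i), and a general section is reduced of multiplicity $e$. So we may assume that $e=3$. Let $(t,y)$ be any minimal reduction of $\mm$. Then $R$ has a basis $1,z_1,z_2$ over $\CC[[t,y]]$ in which $z_j$ has characteristic polynomial $z^3+p_jz+q_j$. If $\operatorname{ord}p_j\ge4$ and $\operatorname{ord}q_j\ge6$ for both $j$, then $g=y$, $w=1$ and the second row give $\rho\ge2$. So one of these inequalities fails, and it still fails on a general line through the origin of the $(t,y)$-plane.

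Failure on the line $t=0$ is a constructible condition on a jet of $(t,y)$, and we have just shown that it is dense. It therefore holds for a general pair. The section $t=0$ then has an element $z$ of trace zero with $v_i(z)<2e_i$ on some branch, which excludes (T1) and (W1).
\end{proof}

\begin{prop}\label{prop:wild}
Suppose that $R/(t)=\OO_C$ for a wild reduced curve $C$, and put $R_q=R[\tau]/(\tau^q-t)$. Then $\rho(R_q)\ge247/120$ for all large $q$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:families} to $R_q$, with parameters $\tau$ and a lift of a nonzerodivisor $g\in\mm\subset\OO_C$. Then $\nu=\sum_iv_i(g)/w$. If $z\in\OO_C$ satisfies $w\,v_i(z)\ge a\,v_i(g)$ for all $i$, then $z^w$ is integral over $(g^a)$. An equation of integral dependence lifts to $R_q$ with an error divisible by $\tau^q$, so a lift of $z$ has weight at least $a$ once $q$ is large. We take $w$ sufficiently divisible, so that elements $g$ with the orders prescribed below exist in the conductor of $\OO_C$.

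In case (W3), take $v_i(g)=we_i$. The first row of \eqref{eq:table} gives $\rho\ge5/2$.

In case (W1), take $v_i(g)=we_i/4$, so that $\nu=3/4$. Then $y$ has weight at least $4$. Every $z\in T$ has $v_i(z)\ge2e_i+1\ge9e_i/4$, and hence weight at least $9$. The fourth row with $\alpha=4$ gives $\rho\ge33/16$.

In case (W2), since $x$ is general, there is a set of branches of total multiplicity at least three on which $z/y$ takes a common value, for every $z\in T$. Subtracting multiples of $y$ from a basis of $T$, we obtain generators $y,z_j$ of $\mm$ with $v_i(z_j)\ge e_i+1\ge5e_i/4$ on these branches. Take $v_i(g)=we_i/4$ on them, and $v_i(g)=w/5$ on the remaining smooth branch, if there is one. Then $\nu\ge19/20$, the weight of $y$ is at least $4$, and that of each $z_j$ is at least $5$. The third row with $\alpha=4$ gives $\rho\ge2\cdot\frac{19}{20}\cdot\frac{13}{12}=\frac{247}{120}$.
\end{proof}

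\section{Estimating the growth rate via Hilbert--Burch matrices}

Theorem~\ref{thm:exact} does not distinguish finite from tame type. The goal of this section is the following estimate, which does.

\begin{thm}\label{thm:lct}
Let $R$ be the local ring of a normal surface singularity. Suppose that $R/(t)$ is a reduced curve dominating a plane curve $C_0$, and put $c=\lct(\CC^2,C_0)\le1$. Then
\[
h(n)\le n/c+O(\sqrt n).
\]
\end{thm}

We will write the dual of $R/I$ as a quotient of the cokernel of an $s\times(s+1)$ matrix, and bound separately the number of parameters for the matrix and for the quotient. We begin with the matrix. The condition $\ell(\coker A)\ge N$ depends only on $A$ modulo $\mm^N$. It defines a closed cone $\mathcal A_N(R)$ in the space of $s\times(s+1)$ matrices over $R/\mm^B$, whose codimension is independent of $B\ge N$.

\begin{lem}\label{lem:codim}
The cone $\mathcal A_N(R)$ has codimension at least $cN$.
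\end{lem}

\begin{proof}
Lift general coordinates $x,y$ of $C_0$ to $R$. Then $R$ is finite and free over $\CC[[y,t]]$, so as an $S$-module it is presented by a square matrix. The determinant $f$ of this matrix is the characteristic polynomial of $x$, and $f_0=f|_{t=0}$ is an equation for $C_0$.

Let $A$ have entries in $S$, and let $I_s(A)$ be its ideal of maximal minors. If this ideal has height two, then $\coker A$ and $S/I_s(A)$ are Cohen--Macaulay of dimension one and have the same cycle, by the Hilbert--Burch theorem and duality. Hence
\[
\ell(\coker A\otimes R)=\ell\big(\coker A\otimes S/(f)\big)=\ell\big(S/(I_s(A),f)\big).
\]
Otherwise these lengths are all zero or all infinite. The matrices coming from $S$ form a linear subspace, which meets every component of the cone $\mathcal A_N(R)$. So $\operatorname{codim}\mathcal A_N(R)\ge\operatorname{codim}\mathcal A_N(S/f)$. Semicontinuity for the family of cones attached to $f(x,y,ut)$ reduces us further to $f=f_0$, which we may take to be a polynomial.

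Take a point lying on only one component of $\mathcal A_N(S/f_0)$, and lift it to a polynomial matrix $A$. After adding general terms of degree $N$, we may assume that the minors of $A_0=A|_{t=0}$ have an isolated zero at the origin, of length $m$ say. Let $U$ be the space of $s\times(s+1)$ matrices over $\CC[x,y]$ of some sufficiently large bounded degree. On an \'etale neighbourhood of $A_0$ in $U$, the zeros of the minors near the origin define a morphism $\phi$ to $\Hilb^{[m]}(\CC^2)$. It is smooth at $A_0$, because deformations of a Cohen--Macaulay ideal of codimension two are exactly those induced by deformations of its matrix \cite[\S8]{Har}.

Let $D\subset\Hilb^{[m]}(\CC^2)$ be the divisor of the norm of $f_0$. The divisor $\prod_if_0(x_i,y_i)=0$ in $(\CC^2)^m$ has threshold $c$ at the origin. The quotient map to $\Sym^m(\CC^2)$ is \'etale in codimension one, and the Hilbert--Chow morphism is crepant. So $\phi^*D$ has threshold at least $c$ near $A_0$.

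Musta\c{t}\u{a}'s theorem \cite[Corollary~0.2]{Mus} implies that the $(N-1)$-jets of a divisor with threshold at least $c$ have codimension at least $cN$ among the $(N-1)$-jets of the smooth ambient variety. Regard a matrix modulo $t^N$ as an $(N-1)$-jet of $U$. These jets surject linearly onto the matrices modulo $\mm^N$. Near $A$, every jet that maps into $\mathcal A_N(S/f_0)$ is a jet of $\phi^*D$, since the norm of $f_0$ vanishes along it to order at least $N$. The result follows.
\end{proof}

To treat the quotient we use intersection theory on resolutions. Let $\omega$ be the canonical module of $R$. Fix a resolution $Y_0$ on which the pullback of $\omega$ modulo torsion is a line bundle $\LL$, and consider resolutions $Y$ dominating $Y_0$. On rational exceptional cycles, the form $(F,H):=-F\cdot H$ is positive definite and is preserved by pullback; write $|F|$ for its norm. Let $Z$ be the rational cycle on $Y_0$ numerically equivalent to $\LL^{-1}$.

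The \emph{cycle} of an ideal of finite colength is the exceptional part of the divisor on $Y$ of a general element. The cycle of a submodule of finite colength in $\omega$ is defined in the same way, using sections of $\LL$. Put $\omega_H=H^0(Y,\LL(-H))\subset\omega$.

\begin{lem}\label{lem:RR}
There is a constant $\kappa$, depending only on $R$ and $Y_0$, with the following property. If $F$ is the cycle of an ideal $I$, and $H$ is the cycle of a submodule of $\omega$, both of finite colength, then
\[
\ell(R/I)\ge\tfrac12|F|^2-\kappa|F|-\kappa,\qquad\ell(\omega/\omega_H)\ge\tfrac12|H|^2-\kappa|H|-\kappa.
\]
\end{lem}

\begin{proof}
The bundle $\LL(-H)$ has a section vanishing on no exceptional curve. So it is nef, and since the cokernel of this section has affine support, $h^1(\LL(-H))\le h^1(\OO_Y)=p_g$. Therefore
\[
\ell(\omega/\omega_H)\ge\chi(\LL|_H)-p_g=\LL\cdot H+\tfrac12|H|^2-\tfrac12K_Y\cdot H-p_g.
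\]
Here $\LL\cdot H\ge0$. The divisor $K_{Y/Y_0}$ is effective and has degree zero against $\LL$, so nefness gives $K_{Y/Y_0}\cdot H\le0$. Finally, the pullback of $K_{Y_0}$ has degree at most a constant times $|H|$ on $H$, by the Cauchy--Schwarz inequality. The proof for $I$ is the same, with $\OO_Y$ in place of $\LL$.
\end{proof}

For a module $Q$ of finite length, write $Q^\vee=\Ext^2_R(Q,\omega)$ for its Matlis dual. Let $A$ be an $s\times(s+1)$ matrix over $R$ whose cokernel $Q$ has finite length $N$, and put $I'=I_s(A)$. The Hilbert--Burch resolution
\[
0\to R\to R^{s+1}\xrightarrow{A}R^s\to Q\to0
\]
identifies $Q^\vee$ with $\omega/I'\omega$. A surjection $\xi\colon R^s\to(R/I)^\vee$ with $\xi A=0$ is thus the same as an element $\bar a\in\omega/I'\omega$ with annihilator $I$. Let $Y_A$ be the minimal resolution dominating $Y_0$ on which $I'$ becomes invertible.

The next lemma is the key step. It plays the role of the Minkowski inequality for multiplicities \cite{RS}, and its proof uses a Bourbaki sequence in the manner of Herzog and K\"uhl~\cite{HK}.

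\begin{lem}\label{lem:key}
Let $I$ have colength $n\geq1$, and let $K$ be the kernel of a surjection $\xi\colon R^s\to(R/I)^\vee$. There is a nonempty Zariski open subset of $(K/\mm K)^{s+1}$ such that, for every matrix $A$ whose columns represent a point of this subset, the following hold.
\begin{enumerate}
\item[(i)] The ideal $I'$ has the same integral closure as the zeroth Fitting ideal of $(R/I)^\vee$.
\item[(ii)] On $Y_A$ there is a cycle $H$, of a submodule of finite colength in $\omega$, such that $I'\omega\subset\omega_H$ and $\bar a\in\omega_H/I'\omega$. If $F$ is the cycle of $I$, then
\[
N\le n+(H+Z,H+F)-\ell(\omega/\omega_H).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be the minimal resolution dominating $Y_0$ on which the Fitting ideal becomes invertible, say equal to $\OO_Y(-F')$. Then $K\OO_Y\subset\OO_Y^s$ is locally free of rank $s$. As the exceptional set is a curve, $s+1$ general elements of $K$ generate this bundle. Hence $I'\OO_Y=\OO_Y(-F')$, which proves (i) and shows that $Y=Y_A$.

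The generator $1$ of $\Ext^1(K,\omega)=R/I$ defines an extension
\[
0\to\omega\to M\to K\to0
\]
with $\Ext^1(M,\omega)=\Ext^2(M,\omega)=0$. So $M$ is maximal Cohen--Macaulay of rank $s+1$. Its determinant on the punctured spectrum is $\omega$. This gives an alternating map $[\,\cdot\,]\colon M^{s+1}\to\omega$ such that $[u,m_1,\dots,m_s]$, for $u\in\omega$, is $u$ times the determinant of the images of the $m_i$ in $R^s$. The values of this map generate a submodule $J\subset\omega$ of finite colength that contains $I'\omega$. Let $H$ be the cycle of $J$.

For general columns, we can choose lifts $m_0,\dots,m_s\in M$ such that $a=[m_0,\dots,m_s]$ has exceptional divisor exactly $H$. Let $\Delta_i$ be the minor of $A$ that omits column $i$. Cramer's rule gives $\sum(-1)^i\Delta_im_i=a$. Comparing the Hilbert--Burch resolution with the sequence $0\to\omega\to M\to R^s\to(R/I)^\vee\to0$, we see that $a$ represents $\bar a$. Thus $\bar a\in\omega_H/I'\omega$. Moreover $Ia\subset I'\omega$, so $F'\le F+H$.

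Let $D$ be the Weil divisor of the section $a$ of $\omega$, and $\widetilde D$ its strict transform. Acting on the $m_i$ by a general element of $\GL(s+1,\CC)$ only rescales $a$. We may therefore assume that $\Delta=\Delta_0$ generates $\OO_Y(-F')$ along $\widetilde D$. Then
\begin{equation}\label{eq:intersection}
\ell\big(\omega/(\Delta\omega+Ra)\big)=\widetilde D\cdot F'=(H+Z,F')\le(H+Z,H+F),
\end{equation}
where the inequality holds because $\LL(-H)$ is nef.

The $m_i$ are linearly independent, so $M'=M/\sum Rm_i$ has no nonzero submodule of finite length, and it is supported on $D$. Consider
\[
\theta\colon M'\to\omega/Ra,\qquad m\mapsto[m,m_1,\dots,m_s].
\]
At the generic points of $D$ the minor $\Delta$ is a unit, so there $M=\omega\oplus\bigoplus_{i\ge1}Rm_i$ and $\theta$ is an isomorphism. Hence $\theta$ is injective. Its image lies in $\omega_H/Ra$, and it takes the image of $\omega$ in $M'$ onto $(\Delta\omega+Ra)/Ra$.

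The quotient of $M'$ by the image of $\omega$ is $K/AR^{s+1}$, which has length $N-n$. It follows that $N-n\le\ell(\omega_H/(\Delta\omega+Ra))$. Together with \eqref{eq:intersection}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
Fix a countable algebraically closed subfield $k_0\subset\CC$ over which the singularity and $Y_0$ are defined. For a complex point of a $k_0$-variety, write $\td$ for the transcendence degree over $k_0$ of its field of definition. The dimension of the variety is the largest value of $\td$.

Take $s=n$. The Fitting ideal of a module of length $n$ contains $\mm^n$. So for matrices as in Lemma~\ref{lem:key}, the multiplicity of $I'$ is at most $en^2$, where $e$ is the multiplicity of $R$, and $N\le s\,\ell(R/I')\le en^3$. Choose $B>en^3$, and let $V$ be the space of $s\times(s+1)$ matrices with entries in a fixed complement to $\mm^B$ in $R$ that is defined over $k_0$.

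Choose an ideal $I$ of colength $n$ with $\td(I)=h(n)$, and then a generic surjection $\xi$; this adds $sn$ to the transcendence degree. The matrices $A\in V$ with $\xi A=0$ form a linear subspace of codimension $(s+1)n$ that surjects onto $(K/\mm K)^{s+1}$. Choose $A$ generic in this subspace, and in particular in the open set of Lemma~\ref{lem:key}. Then
\[
\td(I,\xi,A)=h(n)-n+\dim V.
\]
On the other hand, $(I,\xi,A)$ is determined by $(A,\bar a)$, and Lemma~\ref{lem:codim} gives $\td(A)\le\dim V-cN$. Put $\lambda=\ell(\omega/\omega_H)$. The resolution $Y_A$ and all its exceptional curves are defined over the algebraic closure of $k_0(A)$. Hence so is the linear space $\omega_H/I'\omega$, which has dimension $N-\lambda$ and contains $\bar a$. Comparing the two counts, and then applying Lemma~\ref{lem:key}(ii), we find
\[
h(n)\le n+(1-c)N-\lambda\le(2-c)n+(1-c)(H+Z,H+F)-(2-c)\lambda.
\]
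By Lemma~\ref{lem:RR} and the Cauchy--Schwarz inequality, there is a constant $\kappa'$ independent of $n$ such that
\[
h(n)\le(2-c)n+(1-c)|F||H|-\frac c2|H|^2+\kappa'\big(|F|+|H|+1\big).
\]
Maximise the right side over $|H|$, and use the bound $|F|\le\sqrt{2n}+O(1)$ from Lemma~\ref{lem:RR}. This gives
\[
h(n)\le(2-c)n+\frac{(1-c)^2}{c}\,n+O(\sqrt n)=\frac nc+O(\sqrt n).\qedhere
\]
\end{proof}

\section{Punctual Hilbert schemes for surface singularities}

We can now assemble the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound $h(n)\le2n$ in (i) and (ii) is Theorem~\ref{thm:exact}. A curve of finite type dominates a plane curve with threshold greater than $1/2$, by Theorem~\ref{thm:GKDG}. So Theorem~\ref{thm:lct} gives $\rho<2$ in (i). Corollary~\ref{cor:lower}(iii) gives $\rho\ge2$ in (ii) and (iii), and the assertion about $X_q$ is Proposition~\ref{prop:wild}.
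\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Theorem~\ref{thm:exact} shows that (i) implies (ii), and (iii) is a special case of (ii). If $C$ is wild, apply Proposition~\ref{prop:wild} to $R=\OO_C[[t]]$. Here $R_q\cong R$, so $\rho(R)>2$ and (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Stratify $\Hilb^{[n]}(X)$ by the lengths of a subscheme at the singular points. Part (i) then follows from Theorem~\ref{thm:exact}. Since $h(n)=n-1$ at smooth points, the Hilbert--Chow morphisms are all semismall if and only if $h(n)\le n$ for all $n$ at every singular point. For a Kleinian singularity this holds by Lemma~\ref{lem:kleinian} with $W=\chi_0$, because $\mathsf C$ is positive semidefinite; it also follows from \cite{CGGS}. For any other singularity it fails by Corollary~\ref{cor:lower}(ii).
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The examples after Corollary~\ref{cor:global} can be read from Proposition~\ref{prop:cases}. In cases (W1) and (W2), the curve has a tangent line of multiplicity at least three. For a general section, such a line comes from a plane of that multiplicity in the tangent cone of the surface. A general section of a rational triple point has $\delta$-invariant $2$, whereas $\delta\ge4$ in cases (T1) and (W1).
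\item We do not settle the irreducibility problem of \cite{GL}, since our methods cannot exclude further components of dimension at most $2n$. These do occur for the cone over a twisted cubic: its sections are of finite type, yet its Hilbert schemes are reducible for $n\ge8$ \cite{Zheng}.
\item When the general section is wild of multiplicity three or four, we do not decide whether $X$ itself, as opposed to $X_q$, has Hilbert schemes of excess dimension. In multiplicity at least five it always does, by Corollary~\ref{cor:lower}(i).
\end{enumerate}
\end{remarks}

\appendix
\section{Reading the representation type from the branches}\label{app}

\subsection{The known classification}
Recall that $T_{pq}$ denotes a reduced plane curve singularity $x^p+y^q+\lambda x^2y^2=0$ with $1/p+1/q\le1/2$, where $\lambda\ne0$ if the inequality is strict. A reduced plane curve germ has log canonical threshold greater than $1/2$ if and only if it is smooth or simple. The threshold equals $1/2$ if and only if the germ is of type $T_{pq}$. This is the classical description of the canonical and the log canonical double points $z^2=f(x,y)$.

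\begin{thm}[\cite{GK,DG}]\label{thm:GKDG}
A reduced curve singularity is of finite type if and only if it dominates a smooth or simple plane curve. If it is not of finite type, then it is tame when it dominates some $T_{pq}$, and wild otherwise.
\end{thm}

\subsection{Proof of Proposition~\ref{prop:cases}}
We use two standard facts about a plane curve $f=0$ and positive weights $w_1,w_2$ on the coordinates. The threshold of $f$ is at most $(w_1+w_2)/d$, where $d$ is the weighted order of $f$, and it is at least the threshold of the initial form.

We first check that the list is exhaustive. Only $e=3$ needs comment. Write the equation of $C_0$ as $x^3+p(y)x+q(y)$. Outside case (F2), all $a_j$ vanish, so $\operatorname{ord}p\ge3$ and $\operatorname{ord}q\ge4$. If $\operatorname{ord}p\ge4$ and $\operatorname{ord}q\ge6$, we are in case (T1) or (W1).

Otherwise $C_0$ is of type $E_6$, $E_7$ or $E_8$, with $\delta$-invariant $3$, $4$ or $4$. The orders of $x$ on the branches are then at least $4$, $(3,2)$ or $5$ respectively. The same bounds hold for every element of $T$. Since $\OO_C=\CC[[y]]\oplus T$, and $y^2$ also satisfies these bounds, the $\delta$-invariant of $C$ is at least $2$, $3$ or $3$. So $\ell(\OO_C/\OO_{C_0})\le1$, and we are in case (F3).

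In the cases (F), the curve $C_0$ is smooth or simple, so $C$ is of finite type. In case (T1), the initial form of $C_0$ for the weights $(2,1)$ is a cubic in $x$ and $y^2$ that is not a cube. In case (T2), its tangent cone is a quartic with no triple line. In both cases $C_0$ has threshold $1/2$, so $C$ is not wild.

It remains to show that every plane curve $C'$ dominated by $C$ has threshold at most $1/2$ in the cases (T), and less than $1/2$ in the cases (W). This is clear if $C'$ has multiplicity at least five, and in particular in case (W3). So assume that its multiplicity is at most four.

If $e=4$, then $C'$ has multiplicity four, and so threshold at most $1/2$. Each branch has the same multiplicity on $C'$ as on $C$. In case (W2), the curve $C'$ therefore has a tangent line of multiplicity at least three. The weights $(1+\varepsilon,1)$ then bound its threshold by $(2+\varepsilon)/(4+3\varepsilon)<1/2$.

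In cases (T1) and (W1), put $\theta=\min_iv_i(x)/e_i$, so that $\theta=2$ and $\theta>2$ respectively. Every element of $\mm$ is a scalar multiple of $y$ plus an element with $v_i\ge2e_i$ for all $i$. One coordinate $y'$ of $C'$ must involve $y$, since otherwise $C'$ would have multiplicity at least six. So $C'$ has multiplicity three. After subtracting a power series in $y'$, the other coordinate satisfies $v_i\ge\theta e_i$ for all $i$. The weights $(\theta,1)$ bound the threshold of $C'$ by $(1+\theta)/(3\theta)$. This equals $1/2$ in case (T1) and is smaller in case (W1).\qed

\end{document}
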